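\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Qu}[Th]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{{\mathbb{N}^*}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\raz}{\mathbf{1}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\MD}{\mathrm{MD}}
\newcommand{\PNT}{\mathrm{PNT}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tend}[2]{\xrightarrow[#1\to#2]{}}

\title{M\"obius disjointness, the Sarnak property and the dynamical prime number theorem admit no Borel criteria}
\author{Claude}
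\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that three properties are complete coanalytic: M\"obius disjointness of a subshift, orthogonality of a sequence to all zero entropy systems, and the validity of the prime number theorem in a subshift. Hence none of them has a Borel characterization. For the prime number theorem this holds already among regular Toeplitz subshifts, at the threshold below which the theorem is always true. We also show that every subshift is approximated by M\"obius disjoint subshifts of no larger entropy. It follows that the Sarnak conjecture holds if and only if M\"obius disjointness is Borel in zero entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

This work is motivated by the problem of recognizing, from the dynamics alone, how the orbits of a system behave with respect to the primes. Let $\mob\colon\NS\to\{-1,0,1\}$ be the M\"obius function, where $\NS=\{1,2,\dots\}$, and let $T$ be a homeomorphism of a compact metric space $X$. A sequence $z\in\{-1,0,1\}^\NS$ is \emph{orthogonal} to $(X,T)$ if
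\begin{equation}\label{orth}
\frac1N\sum_{n\le N}f(T^nx)z(n)\tend{N}{\infty}0\quad\text{for all }f\in C(X),\ x\in X.
\end{equation}
When this holds for $z=\mob$, the system is \emph{M\"obius disjoint}. Sarnak~\cite{Sa} conjectured that $z=\mob$ has the following property:
\begin{equation}\label{S}
z\text{ is orthogonal to every system of zero topological entropy.}\tag{{\bf S}}
\end{equation}
Chowla~\cite{Ch} conjectured that the Liouville function has, for every $k\ge1$, the following property of a sequence $z\in\{-1,1\}^\NS$:
\begin{equation}\label{Chk}
\frac1N\sum_{n\le N}z(n+a_1)\cdots z(n+a_r)\tend{N}{\infty}0\tag{{\bf Ch$_k$}}
\end{equation}
whenever $1\le r\le k$ and $0\le a_1<\dots<a_r$. The case $k=2$ has recently been proved, see~\cite{OA,Li}. Finally, $(X,T)$ satisfies the \emph{prime number theorem} if
\begin{equation}\label{pnt}
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}f(T^px)\ \text{ exists for all }f\in C(X),\ x\in X.
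\end{equation}
Throughout, $p$ is a prime and $\pi(N)$ counts the primes up to $N$.

El Abdalaoui, Ku\l aga-Przymus, Lema\'nczyk and de la Rue~\cite{AKLR1} studied the two conjectures as properties of arbitrary sequences. They gave a proof that the full Chowla property implies~\eqref{S}, and showed that the converse fails. Three characterization problems arise in this setting.

\begin{enumerate}[label=(\alph*)]
\item\label{pa} \emph{Which systems are M\"obius disjoint?} Zero entropy is conjecturally sufficient. By Downarowicz and Serafin~\cite{DS1,DS2}, it is not necessary.
\item\label{pb} \emph{Which sequences satisfy~\eqref{S}?} Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue~\cite{KKLR} gave an equivalent condition involving the Pinsker factors of all Furstenberg systems of $z$, of which there may be uncountably many. One would like a countable list of conditions, as in the Chowla property.
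\item\label{pc} \emph{Which systems satisfy the prime number theorem?} Sarnak asked for a dynamical condition that guarantees~\eqref{pnt}, see the introductions of~\cite{FKL,KLR}. Strict ergodicity is not enough~\cite{Pa}. The sharpest picture is for Toeplitz sequences with periods $(n_t)$: Fr\k{a}czek, Kanigowski and Lema\'nczyk~\cite{FKL} proved that~\eqref{pnt} holds if there are ${\rm o}(\varphi(n_t))$ holes at level $t$, and that it can fail with ${\rm O}(\varphi(n_t))$ holes. Here $\varphi$ is Euler's function.
\end{enumerate}

Our aim is to prove that none of these problems has a Borel solution. A condition on a subshift is Borel if it is built from statements of the form ``the block $B$ appears'' by negations and countable conjunctions. For example, zero entropy, bounds on the complexity, minimality, unique ergodicity and uniform versions of~\eqref{orth} and~\eqref{pnt} are Borel. Likewise, countably many limit conditions on the correlations of $z$ define a Borel set of sequences. We show that the three properties are \emph{complete coanalytic}, so the uncountable quantifier in their definitions cannot be removed. The model for such statements is the theorem of Ajtai and Kechris~\cite{AK} on everywhere convergent Fourier series. For earlier non-Borel properties in dynamics, see~\cite{BF,FRW}.

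Section~\ref{se:erase} contains a positive result, on which our answer to~\ref{pa} rests (Theorem~\ref{th:erase}):
\begin{quote}
For every binary subshift $Z$ and every $\vep>0$, there is a M\"obius disjoint subshift $Y$ with $h_{top}(Y)\le h_{top}(Z)$ such that every block of $Z$ becomes a block of $Y$ after erasing at most a proportion $\vep$ of its symbols.
\end{quote}
In Section~\ref{se:MD} we deduce that M\"obius disjointness is complete coanalytic among subshifts of entropy at most $h$, for every $h>0$. For $h=0$ there is a dichotomy: either the Sarnak conjecture is true, or M\"obius disjointness is again complete coanalytic (Theorem~\ref{th:MD}).

Section~\ref{se:S} deals with~\ref{pb}. We prove that~\eqref{S} is complete coanalytic, even among the sequences satisfying~\eqref{Chk} for any given $k$ (Theorem~\ref{th:S}).

In Section~\ref{se:PNT} we turn to~\ref{pc} and prove the following (Theorem~\ref{th:PNT}):
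\begin{quote}
The prime number theorem is a complete coanalytic property. For every $\vep>0$, no Borel condition decides it among regular Toeplitz subshifts with at most $\vep\varphi(n_t)$ holes at each level $t$.
\end{quote}
By~\cite{FKL}, the constant $\vep$ cannot be replaced by a sequence tending to zero. Note that all regular Toeplitz subshifts are M\"obius disjoint~\cite{AKL}. So, on one and the same class of strictly ergodic zero entropy systems, problem~\ref{pa} is trivial while problem~\ref{pc} is as complicated as its definition allows. Some consequences are collected in Section~\ref{se:cons}.

We do not prove the Chowla or the Sarnak conjecture, and we assume neither. Our results leave room for useful sufficient conditions in~\ref{pa}--\ref{pc}, but each Borel one must miss some examples. We have not been able to make the subshifts of Section~\ref{se:MD} minimal, see Question~\ref{qu}.

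\section{Preliminaries}

\subsection{Symbolic dynamical systems}

We write $S$ for the left shift, $\log$ for the logarithm to base $2$, and $\ln$ for the natural logarithm. Intervals are intervals of integers. A \emph{subshift} is a nonempty closed set $X\subset\{0,1\}^\Z$ with $SX=X$. If $p_n(X)$ denotes the number of blocks of length $n$ appearing in $X$, then $h_{top}(X)=\inf_n\frac1n\log p_n(X)$. The entropy $h_{top}(u)$ of a sequence $u\in\{0,1\}^\NS$ is defined in the same way. We extend such a $u$ to $\Z$ by zeros and denote its orbit closure by $X_u$. Then $p_n(X_u)\le p_n(u)+n$, so $h_{top}(X_u)=h_{top}(u)$.

With the Hausdorff metric, the subshifts form a compact space $\Sub$. Its Borel $\sigma$-algebra is generated by the sets $\{X: B\text{ appears in }X\}$. In particular,
$$
\Sub_h:=\{X\in\Sub: h_{top}(X)\le h\}
$$
is Borel. We denote by $\MD\subset\Sub$ the set of M\"obius disjoint subshifts, and by $\PNT\subset\Sub$ the set of those satisfying~\eqref{pnt}. In both properties it is enough to test the indicators of cylinders.

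\begin{Lemma}[\cite{AKLR1}, Section~4.5]\label{le:test}
A sequence $z\in\{-1,0,1\}^\NS$ satisfies~\eqref{S} if and only if $\sum_{n\le N}z(n)u(n)={\rm o}(N)$ for every $u\in\{0,1\}^\NS$ with $h_{top}(u)=0$.
\end{Lemma}

Indeed, when~\eqref{S} fails, the proof given there produces a finite-valued sequence of zero topological entropy that correlates with $z$. The indicator of one of its level sets then serves as $u$.

\subsection{Toeplitz sequences}

Let $n_1\mid n_2\mid\cdots$ be an increasing sequence and let $x\in\{0,1\}^\Z$. A \emph{hole at level $t$} is a residue class modulo $n_t$ on which $x$ is not constant. The sequence $x$ is \emph{Toeplitz} with periods $(n_t)$ if no integer lies in a hole at every level. It is \emph{regular} if, moreover, the number of holes at level $t$ is ${\rm o}(n_t)$. The orbit closure of $x$ is then called a \emph{regular Toeplitz subshift}. It is minimal, uniquely ergodic and of zero entropy~\cite{Do}.

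\subsection{Coanalytic sets and chains}\label{se:chains}

A subset of a Polish space is \emph{analytic} if it is the projection of a Borel set in a product with another Polish space. It is \emph{coanalytic} if its complement is analytic. A coanalytic set $C$ is \emph{complete} if every coanalytic set is the preimage of $C$ under a Borel map. A complete coanalytic set is not analytic, hence not Borel. See~\cite{Ke} for these notions.

List all finite sequences of natural numbers as $s_1,s_2,\dots$, so that each comes after its proper initial segments. Write $i\prec j$ if $s_i$ is a proper initial segment of $s_j$. A \emph{chain} is a subset of $\NS$, possibly empty, that is totally ordered by $\prec$. We will use that
\begin{equation}\label{order}
i\prec j\text{ implies }i<j,\text{ and each set }\{i:i\preceq j\}\text{ is a chain.}
\end{equation}

\begin{Def}
For $E\subset\NS$, let $K_E$ be the set of chains contained in $E$. It is a compact subset of $\{0,1\}^\NS$. We say that $E$ is \emph{well-founded} if all members of $K_E$ are finite, and we let $\WF\subset\{0,1\}^\NS$ be the set of such $E$.
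\end{Def}

The well-founded trees form a complete coanalytic set~\cite[Theorem~27.1]{Ke}, and therefore so does $\WF$.

\begin{Remark}\label{re:red}
Let $C$ be coanalytic, and let $\Phi$ be a Borel map on $\{0,1\}^\NS$ with $\Phi^{-1}(C)=\WF$. Then $C$ is complete. Moreover, no analytic set coincides with $C$ on the range of $\Phi$, because $\WF$ is not analytic.
\end{Remark}

\begin{Lemma}\label{le:upper}
The sets $\MD$ and $\PNT$ are coanalytic, and so is the set of $z\in\{-1,1\}^\NS$ satisfying~\eqref{S}.
\end{Lemma}
\begin{proof}
The relation $x\in X$ is closed. Convergence in~\eqref{orth} or~\eqref{pnt} for all cylinders is a Borel condition on $x$. So the complements of $\MD$ and $\PNT$ are projections of Borel sets of pairs $(X,x)$. For~\eqref{S}, use the pairs $(z,u)$ and Lemma~\ref{le:test}.
\end{proof}

\subsection{Arithmetic estimates}

Our input on $\mob$ is Davenport's estimate~\cite{Da}, with a single exponent:
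\begin{equation}\label{dav}
\max_{|\zeta|=1}\Big|\sum_{n\le N}\mob(n)\zeta^n\Big|\ll\frac{N}{\ln^4N}\qquad(N\ge2).
\end{equation}
For the primes, we use the prime number theorem in arithmetic progressions and two sieve bounds with absolute constants~\cite[Chapter~3]{MV}:
\begin{align}
|\{p\le N: p+d\text{ is prime}\}|&\ll\frac{|d|}{\varphi(|d|)}\,\frac{N}{\ln^2N}&&(d\ne0,\ N\ge2),\label{sieve}\\
|\{p\le N: p\equiv a\bmod n\}|&\ll\frac{N}{\varphi(n)\ln N}&&(n\ge2,\ N\ge n^2).\label{BT}
\end{align}
Recall also that $\sum_{d\le D}d/\varphi(d)\ll D$, and that $d/\varphi(d)\ll\ln\ln d$ for $d\ge3$.

\section{Approximation by M\"obius disjoint subshifts}\label{se:erase}

\begin{Th}\label{th:erase}
Let $Z$ be a subshift and let $\vep>0$. There is a M\"obius disjoint subshift $Y$, containing the zero sequence, such that:
\begin{enumerate}[label=(\alph*)]
\item $h_{top}(Y)\le h_{top}(Z)$;
\item for every $z\in Z$ and every finite interval $I$, some $y\in Y$ is obtained from $z\cdot\raz_I$ by changing at most $\vep|I|$ ones into zeros.
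\end{enumerate}
\end{Th}

We do not try to remove the correlations with $\mob$ from the blocks of $Z$. Instead, whenever a correlation of length about $2^k$ begins at some position, we erase the next $k$ symbols. These erasures are rare, and they prevent correlations of unbounded length from beginning at the same position.

For $y\in\{0,1\}^\Z$ and a finite set $D\subset\Z$, put $y^D(n):=\prod_{a\in D}y(n+a)$. For $k\ge2$, let $\mathcal D_k$ be the family of nonempty subsets of $[0,\log k)$, and let
$$
\mathcal N_k:=\{\lfloor j2^k/k\rfloor: k\le j<2k\}\subset[2^k,2^{k+1}).
$$
Thus $|\mathcal D_k|\le2k$ and $|\mathcal N_k|\le k$.

\begin{Def}
An integer $t$ is \emph{$k$-bad} for $y$ if
\begin{equation}\label{bad}
\Big|\sum_{k<n\le N}\mob(n)\,y^D(t+n)\Big|>\frac{2^k}{k}
\end{equation}
for some $D\in\mathcal D_k$ and $N\in\mathcal N_k$. We let $U_k(y)$ be the union of the intervals $(t,t+k]$ over all $k$-bad $t$.
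\end{Def}

The sum in~\eqref{bad} omits the terms with $n\le k$, so it involves only coordinates to the right of $t+k$. Consequently,
\begin{equation}\label{causal}
\text{whether }s\in U_k(y)\text{ depends only on the restriction of }y\text{ to }(s,s+2^{k+2}].
\end{equation}

\begin{Lemma}\label{le:few}
There is an absolute constant $C$ such that $|U_k(y)|\le Ck^{-3}|\supp y|$ for every finitely supported $y$ and every $k\ge2$.
\end{Lemma}
\begin{proof}
Fix $D\in\mathcal D_k$ and $N\in\mathcal N_k$. By~\eqref{dav}, the polynomial $\sum_{k<n\le N}\mob(n)\zeta^n$ is ${\rm O}(2^kk^{-4})$ on the unit circle. As $D\ne\varnothing$, we have $\|y^D\|_2^2\le|\supp y|$. Parseval's identity gives
$$
\sum_{t\in\Z}\Big|\sum_{k<n\le N}\mob(n)\,y^D(t+n)\Big|^2\ll4^kk^{-8}|\supp y|.
$$
Hence~\eqref{bad} holds for ${\rm O}(k^{-6}|\supp y|)$ values of $t$. There are at most $2k^2$ pairs $(D,N)$, and each bad $t$ contributes $k$ points to $U_k(y)$.
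\end{proof}

Fix $k_0\ge5$ with $C\sum_{k\ge k_0}k^{-3}\le\vep$. Call $y\in\{0,1\}^\Z$ \emph{clean} if it vanishes on $U_k(y)$ for every $k\ge k_0$. By~\eqref{causal}, the clean sequences form a subshift.

\begin{Lemma}\label{le:clean}
The subshift of clean sequences is M\"obius disjoint.
\end{Lemma}
\begin{proof}
The functions $y\mapsto y^D(0)$ span a dense subspace of $C(\{0,1\}^\Z)$. So we must show that $\sum_{n\le N}\mob(n)y^D(n)={\rm o}(N)$ for every clean $y$ and finite $D$. For $D=\varnothing$ this follows from~\eqref{dav}. Otherwise we may assume, after shifting $y$, that $D\subset[0,\infty)$. Then $D\in\mathcal D_k$ for all large $k$.

Suppose that $0$ is $k$-bad for infinitely many $k$. Since $y$ is clean, it vanishes on $(0,\infty)$. But then all the sums in~\eqref{bad} with $t=0$ vanish, a contradiction. Thus $0$ is not $k$-bad for large $k$. Every $N\in[2^k,2^{k+1})$ is within $2^k/k+1$ of a member of $\mathcal N_k$, whence
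$$
\Big|\sum_{n\le N}\mob(n)y^D(n)\Big|\le k+1+\frac{2^{k+1}}{k}={\rm o}(N).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erase}]
Let $v=z\cdot\raz_I$, with $z\in Z$ and $I$ a finite, possibly empty, interval. Set $y=0$ outside $I$. For $s\in I$, going from right to left, put
\begin{equation}\label{rec}
y(s):=\begin{cases}0&\text{if }s\in\bigcup_{k\ge k_0}U_k(y),\\ v(s)&\text{otherwise.}\end{cases}
\end{equation}
By~\eqref{causal}, the right-hand side involves only values that are already defined. The resulting $y$ is clean, and~\eqref{rec} holds for all $s\in\Z$. Applying Lemma~\ref{le:few} to $y$ itself, we see that the number of erased ones is at most
$$
\sum_{k\ge k_0}|U_k(y)|\le\vep|\supp y|\le\vep|I|.
$$

Let $Y$ be the closure of the set of all $y$ obtained in this way. The construction commutes with the shift, so $Y$ is a subshift. It consists of clean sequences, so it is M\"obius disjoint by Lemma~\ref{le:clean}.

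It remains to bound the entropy. Fix $K\ge k_0$ and an interval $J$ of length $n$. By~\eqref{causal} and~\eqref{rec}, the block $y|_J$ is determined by:
\begin{itemize}
\item the block $v|_J$, for which there are at most $(n+1)^2p_n(Z)$ choices;
\item the $2^{K+2}$ symbols of $y$ immediately to the right of $J$;
\item the set $J\cap\bigcup_{k>K}U_k(y)$.
\end{itemize}
The last set is the trace on $J$ of a union of intervals longer than $K$. It therefore consists of at most $n/K+2$ intervals. The number of such sets is at most $2^{nH(2/K)+{\rm o}(n)}$, where $H(a)=-a\log a-(1-a)\log(1-a)$. Hence $h_{top}(Y)\le h_{top}(Z)+H(2/K)$, and we let $K\to\infty$.
\end{proof}

\begin{Remark}
For the full shift and $\vep<1/2$, we get $h_{top}(Y)\ge1-H(\vep)$. This recovers, for $\mob$ and two symbols, the main result of~\cite{DS1}. What matters below is that $Y$ approximates \emph{every} block of $Z$, including those read off from $\mob$ itself.
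\end{Remark}

\section{M\"obius disjointness is not Borel}\label{se:MD}

\begin{Th}\label{th:MD}
For every $h>0$, the set $\MD\cap\Sub_h$ is complete coanalytic. The set $\MD\cap\Sub_0$ equals $\Sub_0$ if the Sarnak conjecture is true, and is complete coanalytic otherwise.
\end{Th}

Both assertions come from the following.

\begin{Prop}\label{pr:MD}
Let $h\ge0$. Suppose that some $u\in\{0,1\}^\NS$ with $h_{top}(u)\le h$ satisfies $\sum_{n\le N}\mob(n)u(n)\ne{\rm o}(N)$. Then $\MD\cap\Sub_h$ is complete coanalytic.
\end{Prop}
\begin{proof}
Choose $\theta>0$ and integers $1=N_0<N_1<\cdots$ such that, for $j\ge1$,
$$
\Big|\sum_{n\le N_j}\mob(n)u(n)\Big|\ge3\theta N_j\quad\text{and}\quad2N_{j-1}\le\theta N_j.
$$
Apply Theorem~\ref{th:erase} to $Z=X_u$ and $\vep=\theta$. Let $y_j\in Y$ be the sequence it provides for $u$ and $I_j:=(2N_{j-1},N_j]$. For $A,E\subset\NS$, put
$$
w_A:=\sum_{j\in A}y_j\in\{0,1\}^\Z,\qquad Y_E:=Y\cup\{S^nw_A: n\in\Z,\ A\in K_E\}.
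$$

We first check that $Y_E$ is closed. Let $S^{k_i}w_{A_i}\to w$, with $A_i\in K_E$. If $(k_i)$ has a bounded subsequence, then $w\in Y_E$, because $K_E$ is compact and $A\mapsto w_A$ is continuous. Suppose that $|k_i|\to\infty$. The gaps between the $I_j$ tend to infinity, so a window of fixed length around $k_i$ eventually meets at most one $I_j$. Hence every block of $w$ is a zero block or appears in some $y_j$, and $w\in Y$.

Each $w_A$ vanishes on the negative integers. So no point of $Y_E\setminus Y$ is recurrent under $S^{-1}$, and every invariant measure on $Y_E$ is carried by $Y$. By the variational principle, $h_{top}(Y_E)=h_{top}(Y)\le h$.

A block appears in $Y_E$ if and only if it appears in $Y$, or in $w_A$ for a finite chain $A\subset E$. This is an open condition on $E$, so $E\mapsto Y_E$ is Borel.

If $E$ is well-founded, then all points of $Y_E\setminus Y$ are finitely supported. They satisfy~\eqref{orth} with $z=\mob$, since $\sum_{n\le N}\mob(n)={\rm o}(N)$. As $Y$ is M\"obius disjoint, so is $Y_E$.

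If $E$ contains an infinite chain $A$, take $j\in A$. The sequences $w_A$ and $u$ differ in at most $2N_{j-1}+\theta N_j\le2\theta N_j$ positions of $[1,N_j]$. Thus $|\sum_{n\le N_j}\mob(n)w_A(n)|\ge\theta N_j$, and $Y_E$ is not M\"obius disjoint.

We conclude by Lemma~\ref{le:upper} and Remark~\ref{re:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MD}]
Given $h>0$, take an integer $q\ge1/h$. The set $\{n:\mob(n)=1\}$ has density $3/\pi^2$, so its intersection with some class modulo $q$ has positive upper density. The indicator $u$ of this intersection has $h_{top}(u)\le1/q$, and Proposition~\ref{pr:MD} applies. If the Sarnak conjecture is false, Lemma~\ref{le:test} supplies a suitable $u$ for $h=0$.
\end{proof}

\section{\eqref{S} is not a correlation condition}\label{se:S}

\begin{Th}\label{th:S}
The set of $z\in\{-1,1\}^\NS$ satisfying~\eqref{S} is complete coanalytic. For every $k\ge1$, so is the set of $z$ satisfying both~\eqref{S} and~\eqref{Chk}.
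\end{Th}

\subsection{A continuous family of processes}

Fix $k$ and let $b:=k+1$. Expansion in base $b$ identifies $[0,b^m)$ with $\{0,\dots,b-1\}^m$, the digit number $j$ being the coefficient of $b^{j-1}$. A \emph{$j$-line} is a set of $b$ integers that differ only in this digit. For $A\subset\NS$, let $C_m(A)$ be the group of blocks $w\in\{-1,1\}^{[0,b^m)}$ whose product along every $j$-line is $1$, for all $j\in A\cap[1,m]$. (For $b=3$ and $A=\NS$ this is the three-dot block construction discussed in~\cite{Ru}.) Such a block is determined by its values at the integers whose digits indexed by $A\cap[1,m]$ are nonzero. Therefore
\begin{equation}\label{size}
b^{-m}\log|C_m(A)|\le(1-1/b)^{|A\cap[1,m]|}.
\end{equation}

\begin{Lemma}\label{le:code}
Let $w$ be uniformly distributed on $C_m(A)$.
\begin{enumerate}[label=(\alph*)]
\item\label{ca} If $D\subset[0,b^m)$ and $1\le|D|\le k$, then $\prod_{n\in D}w(n)$ has mean zero.
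\item\label{cb} If $i\le m$ and $0\le a<b^{m-i}$, then the restriction of $w$ to $[ab^i,(a+1)b^i)$ is uniformly distributed on $C_i(A)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In both cases we need only show that a homomorphism is onto.

\ref{ca} Take $d\in D$, with digits $d_j$. As $|D|<b$, for each $j$ there is a value $e_j$ which is not the $j$-th digit of any member of $D$. The box $\prod_j\{d_j,e_j\}$ meets every line in $0$ or $2$ points, and meets $D$ only in $d$. The block equal to $-1$ exactly on this box lies in $C_m(A)$, and its product over $D$ is $-1$.

\ref{cb} The interval is defined by fixing the digits $d_j$ for $j>i$. Choose $e_j\ne d_j$. Given $w'\in C_i(A)$, copy it onto each of the $2^{m-i}$ intervals whose $j$-th digit lies in $\{d_j,e_j\}$ for all $j>i$, and put $1$ elsewhere. This block lies in $C_m(A)$.
\end{proof}

Let $\beta_{m,A}$ be the distribution on $\{-1,1\}^\Z$ obtained by filling the intervals $[ab^m,(a+1)b^m)$ with independent uniform elements of $C_m(A)$. Put
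$$
\kappa_{m,A}:=b^{-m}\sum_{0\le s<b^m}S^s_*\beta_{m,A}.
$$
By Lemma~\ref{le:code}~\ref{cb}, for a block $B$ of length $\ell$ and $i\le m$, we have
\begin{equation}\label{cauchy}
|\kappa_{m,A}(B)-\kappa_{i,A}(B)|\le\ell b^{-i}.
\end{equation}
So $\kappa_A:=\lim_m\kappa_{m,A}$ exists, and $A\mapsto\kappa_A$ is continuous. If $A\subset[1,m]$, then $\kappa_A=\kappa_{m,A}$. By Lemma~\ref{le:code}~\ref{ca},
\begin{equation}\label{kwise}
\int\prod_{n\in D}w(n)\,d\kappa_A(w)=0\quad\text{whenever }1\le|D|\le k.
\end{equation}

\subsection{The sequences}

Let $W_{m,A}$ be the concatenation of all elements of $C_m(A)$ in lexicographic order. Its length divides $\lambda_m:=b^m2^{b^m}$. List the pairs $(m,A)$ with $m\ge1$ and $A\subset[1,m]$ as $(m_i,A_i)_{i\ge1}$, with $m_i$ nondecreasing. Choose multiples $L_i$ of $\lambda_{m_i}$ such that
\begin{equation}\label{L}
L_i\ge i\,(L_1+\dots+L_{i-1}+\lambda_{m_{i+1}}).
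\end{equation}
For $E\subset\NS$, let $z_E$ consist of consecutive segments of lengths $L_1,L_2,\dots$. The $i$-th segment is filled with copies of $W_{m_i,A_i}$ if $A_i\in K_E$, and with copies of $W_{m_i,\varnothing}$ otherwise. The map $E\mapsto z_E$ is continuous. When needed, we extend $z_E$ to $\Z$ by ones.

\begin{Lemma}\label{le:qgen}
Every limit point of the measures $\frac1N\sum_{n\le N}\delta_{S^nz_E}$ has the form $\int\kappa_A\,dP(A)$, where $P$ is a probability measure on $K_E$.
\end{Lemma}
\begin{proof}
By~\eqref{L}, the first $N$ symbols of $z_E$ form a concatenation of blocks $W_{m,A}$ with $A\in K_E$, followed by ${\rm o}(N)$ symbols. The blocks with $m$ below any given bound have bounded total length. Let $B$ be a block of length $\ell$. By~\eqref{cauchy}, the proportion of positions in a copy of $W_{m,A}$ at which $B$ begins is $\kappa_A(B)+{\rm O}(\ell b^{-m})$. Weighting the copies by their lengths, we obtain probability measures $P_N$ on $K_E$ such that each $B$ has frequency $\int\kappa_A(B)\,dP_N(A)+{\rm o}(1)$ up to time $N$. It remains to use the compactness of $K_E$ and the continuity of $A\mapsto\kappa_A$.
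\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:S}]
Each $z_E$ satisfies~\eqref{Chk}, by Lemma~\ref{le:qgen} and~\eqref{kwise}. The condition~\eqref{Chk} is Borel. In view of Lemma~\ref{le:upper} and Remark~\ref{re:red}, it suffices to show that $z_E$ satisfies~\eqref{S} exactly when $E\in\WF$.

Let $E\in\WF$, and let $u\in\{0,1\}^\NS$ have zero entropy. Let $\rho$ be a limit point of the empirical measures of $(u,z_E)$ on $X_u\times\{-1,1\}^\Z$, and let $\kappa$ be its second marginal. We have to show that $\int x(0)w(0)\,d\rho(x,w)=0$.

All members of $K_E$ are finite. Hence, by Lemma~\ref{le:qgen}, $\kappa$ is a countable convex combination $\sum_jq_j\nu_j$, with $q_j>0$, of measures of the form $\nu_j=S^s_*\beta_{m,A}$. Define $\rho_j$ by
$$
d\rho_j(x,w):=\frac{d\nu_j}{d\kappa}(w)\,d\rho(x,w),
$$
so that $\rho=\sum_jq_j\rho_j$. Both $\nu_j$ and $\kappa$ are invariant under $S^{b^m}$, and so is the density. Thus $\rho_j$ is a joining, for $S^{b^m}$, of a zero entropy measure on $X_u$ and the Bernoulli measure $\nu_j$. These two systems are disjoint~\cite{Fu}, so $\rho_j$ is a product measure. Since $\int w(0)\,d\nu_j=0$, our integral vanishes. By Lemma~\ref{le:test}, $z_E$ satisfies~\eqref{S}.

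Now let $E$ contain an infinite chain $A$. Put $u:=(1-z_E)/2$ on the segments corresponding to the pairs $(m,A\cap[1,m])$, $m\ge1$, and $u:=0$ elsewhere. For each $i$, the sequence $1-2u$ is, from some point on, a concatenation of elements of $C_i(A)$. By~\eqref{size}, $h_{top}(u)=0$. Half of the symbols in each $W_{m,A}$ equal $-1$. So, by~\eqref{L}, the averages $\frac1N\sum_{n\le N}z_E(n)u(n)$ tend to $-1/2$ along the right ends of the chosen segments. Hence~\eqref{S} fails.
\end{proof}

\section{Toeplitz sequences and the prime number theorem}\label{se:PNT}

\begin{Th}\label{th:PNT}
For every $\vep>0$ there are periods $(n_t)$ and a Borel map $E\mapsto X_E$ from $\{0,1\}^\NS$ to $\Sub$ such that:
\begin{enumerate}[label=(\alph*)]
\item $X_E$ is generated by a regular Toeplitz sequence with periods $(n_t)$ and at most $\vep\varphi(n_t)$ holes at each level $t$;
\item $X_E$ satisfies the prime number theorem if and only if $E\in\WF$.
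\end{enumerate}
In particular, $\PNT$ is complete coanalytic, and no analytic set coincides with it on this class of Toeplitz subshifts.
\end{Th}

As in~\cite{FKL}, the holes will lie in reduced residue classes, and divergence will come from ones placed at the primes. The additional task is to control all points of the subshift. At level $t$ we insert periodically a set of primes that distorts the averages only for orbits starting in one class $c_t$ modulo $n_t$. These classes will be nested according to the order $\prec$.

\subsection{Two lemmas on primes}

\begin{Lemma}\label{le:iso}
Let $\beta,\eta,L>0$. For all large $M$, there is a set $P$ of primes in $[1,M]$ such that $|P|\ge(1-\beta)\pi(M)$, distinct members of $P$ are more than $L$ apart, and
\begin{equation}\label{shift}
|\{p\le N: p+d\in P\}|\le\eta\pi(N)+1\quad\text{for all }d\ne0,\ N\ge2.
\end{equation}
\end{Lemma}
\begin{proof}
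Let $P$ consist of the primes $p\le M$ such that $(p,p+\delta\ln M]$ contains no prime. Summing~\eqref{sieve} over $1\le d\le\delta\ln M$, we see that ${\rm O}(\delta\pi(M))$ primes are left out. Fix $\delta>0$ so that this is at most $\beta\pi(M)$. The gaps in $P$ exceed $\delta\ln M$, hence $L$ if $M$ is large.

Let $c>0$ be such that $\pi(N)\ge cN/\ln N$ for all $N\ge2$. The left-hand side of~\eqref{shift} is at most $N/(\delta\ln M)+1$, which suffices when $N\le M^{c\eta\delta}$. It is also at most $M$, which suffices when $N\ge M^2$. In the remaining range it vanishes unless $|d|\le M^2$. Then~\eqref{sieve} bounds it by
$$
{\rm O}\Big(\frac{\ln\ln M}{\eta\delta\ln M}\Big)\pi(N),
$$
which is at most $\eta\pi(N)$ for large $M$.
\end{proof}

\begin{Lemma}\label{le:class}
Let $\eta>0$. If $n$ is large enough, then for all $N\ge n/2$ each class modulo $n$ contains at most $\eta\pi(N)$ primes $p\le N$.
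\end{Lemma}
\begin{proof}
For $N\le n^2$, the count is at most $N/n+1\le3N/n\ll\pi(N)(\ln n)/n$. For $N>n^2$, use~\eqref{BT}.
\end{proof}

\subsection{The construction}

Fix $r\ge3$ such that $\alpha:=2^{1-r}\le\vep$. Thus $\alpha$ is the relative density of the primes congruent to $3$ modulo $2^r$. For $t\ge1$, put
$$
\eta_t:=\alpha2^{-t-2},\qquad\gamma_t:=\sum_{i\preceq t}2^{r+i-1}.
$$
Note that $\sum_t\eta_t=\alpha/4$. We will choose integers $M_t$, finite sets of primes $P_t$, and odd integers $1=m_0\mid m_1\mid\cdots$ such that $m_t$ is divisible by all odd primes up to $t$. Given these, let $n_t:=2^{r+t}m_t$, let $c_t$ be an integer with
$$
c_t\equiv0\bmod m_t,\qquad c_t\equiv\gamma_t\bmod2^{r+t},
$$
and set
$$
Q_t:=c_t+P_t+n_t\Z.
$$
Comparing binary digits and using~\eqref{order}, we find that for $i<t$,
\begin{equation}\label{nest}
c_t\equiv c_i\bmod n_i\iff i\prec t.
\end{equation}

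\begin{Lemma}\label{le:constr}
The choices can be made so that, for every $t\ge1$:
\begin{enumerate}[label=(\roman*)]
\item\label{i1} $P_t\subset(n_{t-1},M_t]\cap(3+2^r\Z)$, $|P_t|\ge\frac\alpha2\pi(M_t)$ and $M_t\le n_t/2$;
\item\label{i2} $P_t$ satisfies~\eqref{shift} with $\eta=\eta_t$;
\item\label{i3} for $N\ge n_t/2$, any union of at most $2^{t+2}|P_t|$ classes modulo $n_t$ contains at most $\eta_t\pi(N)$ primes $p\le N$;
\item\label{i4} distinct members of $Q_t$ are more than $2^t$ apart, and $\dist(Q_t,Q_i)>2^i$ for all $i<t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that the levels below $t$ have been chosen. The class $c'$ of $c_t$ modulo $n_{t-1}$ is already determined, whatever $m_t$ will be. Let $R$ be the set of primes $p>n_{t-1}$ such that $p\equiv3\bmod2^r$ and $\dist(c'+p,Q_i)>2^i$ for all $i<t$. The $i$-th condition excludes at most $2^{i+2}|P_i|$ classes modulo $n_i$. By~\ref{i3}, the lower relative density of $R$ in the primes is at least $\alpha-\sum_i\eta_i=3\alpha/4$.

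Apply Lemma~\ref{le:iso} with $\beta=\alpha/8$, $\eta=\eta_t$ and $L=2^t$. For a large $M_t$, the intersection $P_t$ of $R$ with the resulting set has at least $\frac\alpha2\pi(M_t)$ elements. Finally, take $m_t$ with the required divisibility and so large that $n_t\ge2M_t$ and~\ref{i3} holds. This is possible by Lemma~\ref{le:class}. Different translates of $P_t$ in $Q_t$ are then at distance at least $n_t/2>2^t$, so~\ref{i4} holds too.
\end{proof}

For $E\subset\NS$, let $x_E$ be the indicator of $\bigcup_{t\in E}Q_t$, and let $X_E$ be its orbit closure. Each coordinate of $x_E$ is a Borel function of $E$, so $E\mapsto X_E$ is Borel.

\begin{Lemma}\label{le:toep}
The sequence $x_E$ is regular Toeplitz with periods $(n_t)$, and has at most $\alpha\varphi(n_t)$ holes at level $t$.
\end{Lemma}
\begin{proof}
Let $H_t:=\{a\in3+2^r\Z:\gcd(a,m_t)=1\}$. This is a union of $2^t\varphi(m_t)=\alpha\varphi(n_t)$ classes modulo $n_t$. The sets $Q_i$ with $i\le t$ are $n_t$-periodic. For $i>t$, both $c_i$ and $n_i$ are divisible by $2^rm_t$, and $P_i\subset H_t$ by~\ref{i1}. So $Q_i\subset H_t$, and all holes at level $t$ lie in $H_t$.

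An integer belonging to every $H_t$ has no prime factor, so it equals $\pm1$. Neither of these is congruent to $3$ modulo $8$. Hence $x_E$ is Toeplitz. It is regular because $\varphi(n_t)/n_t\to0$.
\end{proof}

\subsection{Averages along the primes}

Let $G:=\varprojlim\Z/n_t\Z$, a compact group in which $\Z$ is dense. Since $Q_t$ is $n_t$-periodic, the condition $g\in Q_t$ makes sense for $g\in G$. Define $y_g\in\{0,1\}^\Z$ by
$$
y_g(n)=1\iff n+g\in Q_t\text{ for some }t\in E.
$$
We say that $y\in X_E$ \emph{lies over} $g$ if there are integers $k_i$ with $S^{k_i}x_E\to y$ and $k_i\to g$. By compactness, every $y\in X_E$ lies over some $g$, and some $y$ lies over every $g$.

\begin{Lemma}\label{le:fibre}
If $y$ lies over $g$, then $y\ge y_g$, and the two sequences differ in at most one position.
\end{Lemma}
\begin{proof}
For fixed $n$ and $t$, and all large $i$, we have $n+k_i\in Q_t$ if and only if $n+g\in Q_t$. This gives $y\ge y_g$. It also shows that if $y(n)=1$ and $y_g(n)=0$, then $n+k_i\in Q_{t_i}$ with $t_i\to\infty$. By~\ref{i4}, this cannot happen for two different $n$.
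\end{proof}

For $g\in G$ and $N\ge2$, let $R_t(g,N):=|\{p\le N:p+g\in Q_t\}|$.

\begin{Lemma}\label{le:count}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{ra} If $N\ge n_t/2$ or $g\not\equiv c_t\bmod n_t$, then $R_t(g,N)\le\eta_t\pi(N)+1$.
\item\label{rb} If $N\le n_{t-1}$ and $g\equiv c_t\bmod n_t$, then $R_t(g,N)=0$.
\item\label{rc} Given $g$ and $N$, we have $R_t(g,N)>0$ for at most $1+\log N$ values of $t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\ref{ra} For $N\ge n_t/2$, use~\ref{i3}. Let $N<n_t/2$, and replace $g$ by an integer in the same class modulo $n_t$. The interval $(g,g+N]$ meets at most one of the translates $c_t+jn_t+P_t$. So $R_t(g,N)$ counts the primes $p\le N$ with $p+d\in P_t$, where $d=g-c_t-jn_t\ne0$. Now apply~\ref{i2}.

\ref{rb} By~\ref{i1}, all positive members of $P_t+n_t\Z$ exceed $n_{t-1}$.

\ref{rc} If $i<t$ and both $R_i(g,N)$ and $R_t(g,N)$ are positive, then $2^i<N$ by~\ref{i4}.
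\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:PNT}]
The first assertion is Lemma~\ref{le:toep}. We prove the second, after which Lemma~\ref{le:upper} and Remark~\ref{re:red} give the rest.

Let $E\in\WF$. Let $y\in X_E$ lie over $g$, and let $f$ depend only on the coordinates in $[-\ell,\ell]$, with $|f|\le1$. By~\eqref{nest}, for each $a\in\Z$ the set $\{t\in E:g+a\equiv c_t\bmod n_t\}$ is a chain, hence finite. Take any $s$ larger than all members of these sets for $|a|\le\ell$. Let $y'$ be defined like $y_g$, but with $E\cap[1,s]$ in place of $E$. By Lemma~\ref{le:fibre} and Lemma~\ref{le:count}~\ref{ra},~\ref{rc},
$$
|\{p\le N:f(S^py)\ne f(S^py')\}|\le(2\ell+1)\Big(\pi(N)\sum_{t>s}\eta_t+2+\log N\Big).
$$
The sequence $y'$ is periodic, so the averages of $f(S^py')$ converge, by the prime number theorem in arithmetic progressions. All limit points of the averages of $f(S^py)$ lie within $2(2\ell+1)\sum_{t>s}\eta_t$ of that limit. Letting $s\to\infty$, we see that there is only one limit point. Hence $X_E\in\PNT$.

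Now let $E$ contain an infinite chain $A$. By~\eqref{nest}, there is $g\in G$ with $g\equiv c_t\bmod n_t$ for all $t\in A$. Let $y\in X_E$ lie over $g$. For $t\in A$ we have $y=1$ on $P_t$, and so
$$
\limsup_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}y(p)\ge\frac\alpha2.
$$
On the other hand, take $N=n_s$. For $t\le s$, Lemma~\ref{le:count}~\ref{ra} applies. For $t>s$, either~\ref{ra} or~\ref{rb} applies. Together with~\ref{rc} and Lemma~\ref{le:fibre}, this gives
$$
\sum_{p\le n_s}y(p)\le\frac\alpha4\pi(n_s)+2+\log n_s.
$$
The lower limit is therefore at most $\alpha/4$, and $X_E\notin\PNT$.
\end{proof}

\section{Pointwise vs.\ uniform convergence}\label{se:cons}

Suppose that we ask for convergence in~\eqref{orth} or~\eqref{pnt} to be uniform in $x$, for each $f$. This is a Borel condition on a subshift $X$. Indeed, for a cylinder function, the supremum over $X$ of an average, or of a difference of two averages, depends on only finitely many blocks. Similarly, uniform orthogonality to a fixed system is a Borel condition on $z$. It is shown in~\cite{AKLR2} that~\eqref{S} implies uniform orthogonality to every zero entropy system.

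\begin{Cor}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{ea} the Sarnak conjecture holds;
\item\label{eb} every M\"obius disjoint subshift of zero entropy is uniformly M\"obius disjoint;
\item\label{ec} the M\"obius disjoint subshifts of zero entropy form a Borel set.
\end{enumerate}
\end{Cor}
\begin{proof}
The preceding paragraph gives \ref{ea}$\implies$\ref{eb}$\implies$\ref{ec}. Theorem~\ref{th:MD} gives \ref{ec}$\implies$\ref{ea}.
\end{proof}

\begin{Cor}
There are M\"obius disjoint subshifts of arbitrarily small entropy that are not uniformly M\"obius disjoint. There are regular Toeplitz subshifts in which the prime number theorem holds, but not uniformly.
\end{Cor}
\begin{proof}
Otherwise the uniform properties would be Borel criteria, contrary to Theorems~\ref{th:MD} and~\ref{th:PNT}.
\end{proof}

\begin{Cor}
For every $k\ge1$ and every countable family of zero entropy systems, some $z\in\{-1,1\}^\NS$ satisfies~\eqref{Chk}, is uniformly orthogonal to each system of the family, and does not satisfy~\eqref{S}.
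\end{Cor}
\begin{proof}
The first two requirements define a Borel set. It contains all sequences satisfying~\eqref{Chk} and~\eqref{S}, and by Theorem~\ref{th:S} the inclusion is strict.
\end{proof}

The subshifts of Sections~\ref{se:erase} and~\ref{se:MD} contain a fixed point, and Lemma~\ref{le:clean} relies on it. We leave the following open.

\begin{Qu}\label{qu}
Is M\"obius disjointness complete coanalytic among minimal subshifts?
\end{Qu}

\small
\begin{thebibliography}{99}

\bibitem{AKL} H.~El Abdalaoui, S.~Kasjan, and M.~Lema\'nczyk, \emph{0-1 sequences of the Thue--Morse type and Sarnak's conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 161--176.

\bibitem{AKLR1} H.~El Abdalaoui, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, and T.~de la Rue, \emph{The Chowla and the Sarnak conjectures from ergodic theory point of view (extended version)}, arXiv:1410.1673.

\bibitem{AKLR2} H.~El Abdalaoui, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, and T.~de la Rue, \emph{M\"obius disjointness for models of an ergodic system and beyond}, arXiv:1704.03506.

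\bibitem{AK} M.~Ajtai and A.~S. Kechris, \emph{The set of continuous functions with everywhere convergent Fourier series}, Trans. Amer. Math. Soc. \textbf{302} (1987), 207--221.

\bibitem{BF} F.~Beleznay and M.~Foreman, \emph{The collection of distal flows is not Borel}, Amer. J. Math. \textbf{117} (1995), 203--239.

\bibitem{Ch} S.~Chowla, \emph{The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, New York, 1965.

\bibitem{Da} H.~Davenport, \emph{On some infinite series involving arithmetical functions. II}, Quart. J. Math. Oxford \textbf{8} (1937), 313--320.

\bibitem{Do} T.~Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. \textbf{385} (2005), 7--37.

\bibitem{DS1} T.~Downarowicz and J.~Serafin, \emph{Almost full entropy subshifts uncorrelated to the M\"obius function}, arXiv:1611.02084.

\bibitem{DS2} T.~Downarowicz and J.~Serafin, \emph{A strictly ergodic, positive entropy subshift uniformly uncorrelated to the M\"obius function}, arXiv:1902.04162.

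\bibitem{FRW} M.~Foreman, D.~J. Rudolph, and B.~Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. (2) \textbf{173} (2011), 1529--1586.

\bibitem{FKL} K.~Fr\k{a}czek, A.~Kanigowski, and M.~Lema\'nczyk, \emph{Prime number theorem for regular Toeplitz subshifts}, arXiv:2004.10418.

\bibitem{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{KKLR} A.~Kanigowski, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, and T.~de la Rue, \emph{On arithmetic functions orthogonal to deterministic sequences}, arXiv:2105.11737.

\bibitem{KLR} A.~Kanigowski, M.~Lema\'nczyk, and M.~Radziwi\l\l, \emph{Prime number theorem for analytic skew products}, arXiv:2004.01125.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

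\bibitem{Li} J.~D. Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, Cambridge, 2007.

\bibitem{OA} OpenAI, \emph{Ordinary two-point correlations of multiplicative functions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Pa} R.~Pavlov, \emph{Some counterexamples in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1291--1322.

\bibitem{Ru} T.~de la Rue, \emph{2-fold and 3-fold mixing: why 3-dot-type counterexamples are impossible in one dimension}, Bull. Braz. Math. Soc. \textbf{37} (2006), 503--521.

\bibitem{Sa} P.~Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, \url{http://publications.ias.edu/sarnak/}.

\end{thebibliography}

\end{document}
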